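\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\mathsf{g}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\re}{\operatorname{Re}}

\title{On the range of validity of the coercivity condition\\ in systems of interacting particles}
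\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coercivity condition of Li, Lu, Maggioni, Tang and Zhang guarantees that the interaction function of a stochastic particle system is identifiable. On the full $L^2$ space it has been proved for linear systems with Gaussian initial laws and for some nonlinear systems at equilibrium. We prove it for nonlinear systems out of equilibrium: for an explicit range of power-law potentials in each dimension, any number of particles, any time interval, and a large class of initial laws. We also characterize it in the two known settings. It holds for all independent, identically distributed, bounded initial positions exactly when the interaction is linear and nonzero. It holds at equilibrium for all particle numbers and noise levels exactly when the potential is negative definite. The main tools are reflection positivity on path space and a sharp inequality for a three-body kernel.
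\end{abstract}

\tableofcontents

\section{Introduction}

A trajectory of a particle system reveals only sums of pairwise forces, so it is not obvious that it determines the force law. In the nonparametric theory of \cite{BFHM,LZTM,LMT}, this difficulty is handled by a coercivity condition. Li, Lu, Maggioni, Tang and Zhang \cite{LLMTZ} isolated a form of the condition that remains meaningful as the number of particles grows. They proved it for linear Gaussian systems and for a class of stationary three-particle systems, and suggested that stationarity might be removable. We show that it can be removed for a large class of correlated initial laws, that it cannot be removed for general independent ones, and we find the exact class of potentials for which the stationary result is true.

We study $N\ge 3$ particles in $\R^d$ that obey
\begin{equation}\label{eq:sys}
d\bX_i^t=-\frac1N\sum_{j\ne i}K(\bX_i^t-\bX_j^t)\,dt+\sigma\,d\bB_i^t,\qquad K(u)=\phi(|u|)\frac{u}{|u|},\qquad \bX^0\sim\mu_0 .
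\end{equation}
Here $K(0)=0$, the $\bB_i$ are independent Brownian motions, and $\mu_0$ is exchangeable. We do not require $\mu_0$ to have a density. The drift is $-\nabla J$, where
\[
J(\bx)=\frac1N\sum_{i<j}\Phi(|x_i-x_j|),\qquad \Phi'=\phi,\quad \Phi(0)=0 .
\]
Put $\br_{ij}^t=\bX_i^t-\bX_j^t$ and $\br^t=(\br^t_{12},\dots,\br^t_{1N})$. Translation invariant functions such as $J$ are also regarded as functions of $\br$. Let $\rho_t$ be the law of $|\br_{12}^t|$ and let $\bar\rho_T=\frac1T\int_0^T\rho_t\,dt$. For a function $h$ on $\R^+$, set
\[
F_h(u)=h(|u|)\frac u{|u|},\qquad I_t(h)=\E\ip{F_h(\br_{12}^t)}{F_h(\br_{13}^t)},\qquad \bar I_T(h)=\frac1T\int_0^TI_t(h)\,dt .
\]

\begin{definition}[Coercivity condition \cite{LLMTZ}]\label{def:cc}
The system \eqref{eq:sys} satisfies the coercivity condition on $[0,T]$ if $\bar I_T(h)>0$ for every nonzero $h\in L^2(\bar\rho_T)$.
\end{definition}

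This is equivalent to the formulation in \cite{LLMTZ}, which asks for a positive lower bound on the unit sphere of each finite-dimensional subspace. Replacing $\phi$ by $\phi+h$ lowers the expected log-likelihood by a fixed multiple of
\begin{equation}\label{eq:fisher}
\frac{N-1}{N^2}\|h\|^2_{L^2(\bar\rho_T)}+\frac{(N-1)(N-2)}{N^2}\,\bar I_T(h).
\end{equation}
Hence coercivity implies identifiability, and it controls the term that survives as $N\to\infty$ \cite[Proposition 2.1]{LLMTZ}.

We say that the system is \emph{at equilibrium} if $\br^t$ has the invariant density
\begin{equation}\label{eq:gibbs}
Z^{-1}e^{-2J(\br)/\sigma^2},\qquad Z=\int e^{-2J(\br)/\sigma^2}d\br<\infty .
\end{equation}
Definition \ref{def:cc} is then a property of this density alone, and we use it in that sense for any continuous $\Phi$.

The main theorem of \cite{LLMTZ} gives coercivity in two cases. In the first, $\phi$ is linear and $\mu_0$ is a non-degenerate Gaussian. In the second, $N=3$, the system is at equilibrium, and $\Phi=ar^{2\beta}+\Phi_0$ with $a>0$, $\beta\in[\frac12,1]$ and $\Phi_0(|u-v|)$ negative definite. The closest later work is by Li and Lu \cite{LL}. They treat every $N$ at equilibrium, for potentials $c(a+r^p)^q+\Phi_0$ with $c>0$, $p\le2$, $q\le1$ and $pq>1$. By perturbing from equilibrium, they also obtain coercivity for large $T$ on restricted finite-dimensional hypothesis spaces. We know of no earlier nonlinear, non-stationary system for which Definition \ref{def:cc} has been verified, and of no earlier converse. Our result is the following.

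\begin{theorem}\label{thm:main}
Let $d\ge1$ and $N\ge3$. In parts {\rm(a)} and {\rm(c)}, let $\sigma=1$.
\begin{itemize}
\item[\rm(a).] \emph{Independent initial positions.} Assume that, for some $\gamma\in(0,1]$,
\begin{equation}\label{eq:holder}
\phi(0)=0,\qquad |\phi(r)-\phi(s)|\le C\big(|r-s|^\gamma+|r-s|\big).
\end{equation}
Fix $T>0$. The coercivity condition holds on $[0,T]$ for every $\mu_0=f^{\otimes N}$ with a density $f\in C_c^\infty(\R^d)$ if and only if $\phi(r)=\theta r$ with $\theta\ne0$. For such $\phi$ it holds whenever $\bX^0$ is the sum of a bounded, conditionally i.i.d.\ vector and an independent exchangeable Gaussian vector.

\item[\rm(b).] \emph{Equilibrium.} Let $\Phi$ be continuous and let the system be at equilibrium.
\begin{enumerate}
\item If $\Phi(|u-v|)$ is negative definite, the coercivity condition holds. Conversely, if $\Phi(r)/\log r\to\infty$ and the condition holds for three particles and every $\sigma>0$, then $\Phi(|u-v|)$ is negative definite.
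\item Suppose that $N=3$ and $\liminf_{r\to\infty}\Phi(r)/r>0$, or that $N$ is arbitrary and $\Phi(r)-ar^{2\beta}$ has a finite limit at infinity for some $a>0$ and $\beta\in(\frac12,1)$. Then the condition holds if and only if $e^{-2\Phi(|u-v|)/(N\sigma^2)}$ is positive definite.
\item The condition fails for $\Phi(r)=ar^{2\beta}$ with $a>0$ and $1<\beta<2$.
\end{enumerate}

\item[\rm(c).] \emph{Nonlinear systems out of equilibrium.} For each $\beta\in[\frac12,1)$ there is a number $\theta_*=\theta_*(d,\beta)\in[0,\infty)$, with $\theta_*=0$ when
\begin{equation}\label{eq:range}
(1-\beta)(d+2\beta)\le1,
\end{equation}
that has the following property. Let
\begin{equation}\label{eq:pot}
\Phi(r)=ar^{2\beta}+\tfrac\theta2r^2,\qquad a>0,\quad\theta\ge\theta_*a^{1/\beta}.
\end{equation}
Then the coercivity condition holds on $[0,T]$ for every $T>0$ and every initial law
\begin{equation}\label{eq:init}
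\mu_0\propto e^{-\lambda J}\mu^{\otimes N},\qquad\lambda\ge1,\quad\mu\text{ any probability measure on }\R^d .
\end{equation}
More generally, it holds for every admissible initial law (Definition \ref{def:adm}).
\end{itemize}
\end{theorem}

Part (a) is proved in Theorems \ref{thm:linear} and \ref{thm:fail}, part (b) in Theorem \ref{thm:eq}, and part (c) in Theorem \ref{thm:noneq}. Parts (a) and (b) contain the two cases of \cite{LLMTZ} and the equilibrium theorem of \cite{LL}. The laws \eqref{eq:init} include the release of all particles from one point, and their release from equilibrium in an arbitrary external trap ($\lambda=2$). For pure powers, \eqref{eq:range} covers all of $[\frac12,1)$ when $d=1$. It reads $\beta\ge1/\sqrt2$ when $d=2$, and $\beta\ge(\sqrt{17}-1)/4$ when $d=3$.

To prove (c), we show that the path measure is reflection positive under the exchange of two particles. We borrow this notion from statistical mechanics \cite{FILS}; see \cite{LST} for a related property of static mean-field models. The Girsanov density contains a three-body potential, as in the ground-state calculation of Sutherland \cite{Sut}. We prove that this potential has the required positivity in the range \eqref{eq:range}. The method, spherical harmonics and the Mellin transform, is the usual one for weighted positivity of fractional operators; see \cite{Eil}, and \cite{CS} for a related inequality. In (b), the use of negative definite kernels comes from \cite{LLMTZ}, and conditioning on the remaining particles comes from \cite{LL}. We replace their M\"untz-type arguments by one that needs no power-law term. That conditional independence gives $I_t\ge0$ is also known \cite{WSL}. The failure in (a) comes from test functions whose forces cancel on six collinear points.

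Three questions are left open. We do not know whether (c) holds with $\theta=0$ outside the range \eqref{eq:range}; our three-body inequality does not extend beyond it (Remark \ref{rem:sharp}). We do not know whether pure powers are coercive for i.i.d.\ Gaussian initial positions, although some potentials in the class of \cite{LLMTZ} are not (Proposition \ref{prop:gauss}). For a fixed $N\ge4$, our converses at equilibrium cover only the potentials in (b).2 and (b).3. Note also that our negative results concern Definition \ref{def:cc}. They do not say that \eqref{eq:fisher} vanishes.

Table \ref{tab} lists the notation. Section \ref{sec:rp} contains the positivity lemmas. Sections \ref{sec:iid}, \ref{sec:eq} and \ref{sec:noneq} treat parts (a), (b) and (c). Appendix \ref{sec:app} states the known results that we use and proves an inequality for the Gamma function.

\begin{table}[h]
\centering
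\caption{Notation}\label{tab}
\begin{tabular}{ll}
\toprule
Notation & Description\\
\midrule
$\phi$, $\Phi$, $K$, $J$ & interaction function, pair potential, its gradient, total energy\\
$\br=(u,v,w)$ & relative positions: $u=\br_{12}$, $v=\br_{13}$, $w=(\br_{14},\dots,\br_{1N})$\\
$F_h$, $I_t(h)$ & radial field with profile $h$, and the coercivity form at time $t$\\
$\gs_t$ & centered Gaussian density with covariance $t\,\mathrm{Id}$\\
$\hat f(\xi)$ & $\int e^{-i\ip\xi u}f(u)\,du$\\
$e$ & first coordinate vector of $\R^d$\\
\bottomrule
\end{tabular}
\end{table}

\section{The coercivity condition and reflection positive measures}\label{sec:rp}

We introduce a property of the law of $\br^t$ that gives $I_t\ge0$. We then prove two criteria for the inequality to be strict.

\subsection{Reflection positivity}

Let $E$ and $E'$ be separable Banach spaces. They will be Euclidean spaces or spaces of continuous paths, and $E'=\{0\}$ when $N=3$.

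\begin{definition}
A nonnegative Borel measure $m$ on $E\times E\times E'$, finite on bounded sets, is \emph{reflection positive} if it is invariant under $(u,v,w)\mapsto(v,u,w)$ and
\[
\int g(u,w)g(v,w)\,dm\ge0
\]
for every bounded real Borel function $g$ with bounded support.
\end{definition}

By symmetry and dominated convergence, $\int g(u,w)\overline{g(v,w)}\,dm\ge0$ then holds for every complex $g$ for which the integral converges absolutely.

\begin{lemma}\label{lem:schur}
Let $m$ be reflection positive. Let $k(u,v,w)\ge0$ be continuous, bounded on bounded sets, and positive definite in $(u,v)$ for each $w$. Then $k\,m$ is reflection positive.
\end{lemma}
\begin{proof}
Choose Borel maps $\pi_n:E\to E$ with finite range such that $\pi_nu\to u$ and $\|\pi_nu\|\le2\|u\|$. The square root of the matrix of $k(\cdot,\cdot,w)$ on the range of $\pi_n$ gives a finite sum
\[
k(\pi_nu,\pi_nv,w)=\sum_lg_l(u,w)g_l(v,w),
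\]
with $g_l$ Borel and bounded on bounded sets. Thus $\int g(u,w)g(v,w)k(\pi_nu,\pi_nv,w)\,dm\ge0$. Let $n\to\infty$ by dominated convergence.
\end{proof}

\subsection{Two criteria for strict positivity}

\begin{lemma}\label{lem:jump}
Let $\psi(u)=\int(1-\cos\ip\xi u)\,\Lambda(d\xi)$ be radial and unbounded, where $\Lambda$ is a symmetric L\'evy measure on $\R^d$. Let $m$ be reflection positive, with $E=\R^d$, and suppose that $P=e^{-\psi(u-v)}m$ is a probability measure. Denote its $u$-marginal by $\varrho$. Then $\int g(u)g(v)\,dP>0$ for every nonzero real $g\in L^2(\varrho)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:schur}, $B(g_1,g_2)=\int g_1(u)\overline{g_2(v)}\,dP$ is a nonnegative Hermitian form on $L^2(\varrho)$. Suppose that $B(g,g)=0$. Let $\Lambda_n$ be the restriction of $\Lambda$ to $|\xi|>1/n$, and let $\psi_n$ be the corresponding bounded part of $\psi$. Put
\[
b(\xi)=\int e^{i\ip\xi{u-v}}g(u)g(v)\,dP,\qquad b_n(\xi)=\int e^{i\ip\xi{u-v}}g(u)g(v)\,e^{\psi_n(u-v)}dP .
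\]
These functions are bounded and continuous. Also $b_n\ge0$, because $e^{-(\psi-\psi_n)(u-v)}m$ is reflection positive.

The function $e^{-\psi_n}$ is the characteristic function of a compound Poisson law $Q_n$. Its support is the closed group $\Gamma_n$ generated by the support of $\Lambda_n$. We have $b(\xi)=\int b_n(\xi+\zeta)\,Q_n(d\zeta)$. Since $b(0)=0$, the function $b_n$ vanishes on $\Gamma_n$, and therefore so does $b$.

The group $\bigcup_n\Gamma_n$ is dense. Otherwise some $u_0\neq0$ would satisfy $\ip\xi{u_0}\in2\pi\mathbb Z$ on it. Then $\psi$ would have period $u_0$ and, being radial and continuous, would be bounded. Hence $b\equiv0$; that is, $ge^{i\ip\xi\cdot}$ is a null vector of $B$ for every $\xi$. By the Cauchy--Schwarz inequality,
\[
\int e^{i\ip\xi u}g(u)\,\varrho(du)=B(ge^{i\ip\xi\cdot},1)=0\qquad\text{for all }\xi,
\]
so $g=0$.
\end{proof}

\begin{lemma}\label{lem:fourier}
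Let $k>0$ be even, continuous and integrable on $\R^d$, with $\hat k>0$ a.e. If $G$ is real and not a.e.\ zero, then $\iint G(u)G(v)k(u-v)\,du\,dv>0$ whenever this integral converges absolutely.
\end{lemma}
\begin{proof}
Let $\eta\in C_c(\R^d)$ be an even probability density. Absolute convergence gives $G\in L^1_{\rm loc}$. It also gives $|G|*\eta\in L^2$, because $\eta*\eta\le Ck$. For $G_n=G\mathbf 1_{\{|u|\le n\}}$,
\[
(2\pi)^d\iint G_n(u)G_n(v)k(u-v)\,du\,dv=\int|\hat G_n|^2\hat k\ge\int|\widehat{G_n*\eta}|^2\hat k .
\]
Since $G_n*\eta\to G*\eta$ in $L^2$, the outer inequality passes to the limit. It remains to choose $\eta$ with $G*\eta\ne0$.
\end{proof}

\section{The case of independent initial positions}\label{sec:iid}

This section proves Theorem \ref{thm:main}(a). We first treat linear systems. We then construct a counterexample for each nonlinear $\phi$, and end with a counterexample in which the initial law is Gaussian. Throughout, $\sigma=1$.

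\subsection{Linear systems}

\begin{theorem}\label{thm:linear}
Let $\phi(r)=\theta r$ with $\theta\ne0$, and let $\bX_i^0=\xi_i+Z_i$. Suppose that the $\xi_i$ are bounded and i.i.d.\ conditionally on a $\sigma$-field $\mathcal G$, and that $(Z_i)$ is an independent exchangeable Gaussian vector, possibly degenerate. Then the coercivity condition holds on every interval $[0,T]$.
\end{theorem}
\begin{proof}
We have $d\br_{1j}^t=-\theta\br_{1j}^tdt+d(\bB_1^t-\bB_j^t)$. The differences of the $Z_i$ are distributed as differences of i.i.d.\ Gaussians with covariance $\Sigma=\frac12\operatorname{cov}(Z_1-Z_2)$. Put $\lambda_t=e^{-\theta t}$. Then, in law,
\[
(\br_{1j}^t)_{j=2,3}=\big(\lambda_t(\xi_1-\xi_j)+G_1-G_j\big)_{j=2,3},
\]
where the $G_i$ are i.i.d.\ centered Gaussians with covariance $\lambda_t^2\Sigma+\int_0^t\lambda_s^2ds\,\mathrm{Id}$, independent of $\mathcal G$ and the $\xi_i$. Call their density $n_t$.

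Let $h\in L^2(\bar\rho_T)$, $A=\xi_1-\xi_2$ and $H_t(u)=\E F_h(u+\lambda_tA)$. For a.e.\ $t\in(0,T]$ we have $h\in L^2(\rho_t)$, and we consider only such $t$. The density of $\br_{12}^t$ is at least $ce^{-C|u|}n_t(u)^{1/2}$. Hence $F_h$ and $H_t$ are integrable against $e^{L|u|}n_t(u)$ for every $L$. The convolution of such a function with $n_t$ is a Gaussian times a Laplace transform. It is therefore entire, and it vanishes identically only if the function is zero a.e.

Given $\mathcal G$, $\xi_1$ and $G_1$, the two relative positions are i.i.d. Jensen's inequality gives
\[
I_t(h)=\E\big|\E[F_h(\br^t_{12})\mid\mathcal G,\xi_1,G_1]\big|^2\ge\E\,|H_t*n_t(G_1)|^2 .
\]
So $\bar I_T(h)\ge0$, and equality forces $H_t=0$ for a.e.\ $t$. In that case fix one time $t_0$ as above and let $\tilde F=F_h*n_{t_0}$. For each $x$, the entire function $\lambda\mapsto\E\tilde F(x+\lambda A)$ takes the value $H_t*n_{t_0}(x)=0$ at $\lambda=\lambda_t$, for a.e.\ $t$. As $\theta\ne0$, it vanishes identically. Taking $\lambda=0$ gives $\tilde F=0$, so $h=0$.
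\end{proof}

\begin{remark}\label{rem:zero}
The case $\theta=0$ must be excluded. Let $f$ be the uniform density on a ball convolved with a smooth bump, so that $\hat f$ vanishes on a sphere $|\xi|=R$. The bounded field $F(u)=\int_{S^{d-1}}\omega\sin(R\ip\omega u)\,d\omega$ equals $F_h$ for some $h\ne0$, and $F*f=0$. Thus $I_t(h)=0$ for all $t$ when $\phi=0$ and $\mu_0=f^{\otimes N}$. The same field, with $R$ large and $\hat f$ compactly supported, shows that Theorem \ref{thm:linear} needs some restriction on the tails of $\xi_i$.
\end{remark}

\subsection{Nonlinear systems}

\begin{theorem}\label{thm:fail}
Suppose that $\phi$ satisfies \eqref{eq:holder} and is not linear. There are a uniform law $\mu$ on six points, functions $h_\eps\in C_c^\infty(0,\infty)$ and a constant $c>0$ such that, for $\mu_0=\mu^{\otimes N}$,
\[
\lim_{\eps\to0}\eps^{-3}\int_0^TI_t(h_\eps)\,dt=-\frac cN\qquad\text{for all }N\ge3\text{ and }T>0 .
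\]
\end{theorem}
\begin{proof}
\emph{Step 1: the construction.} Extend $\phi$ to an odd function on $\R$. For $z_1,\dots,z_6\in\R$, put $\phi_{jk}=\phi(z_j-z_k)$ and
\[
\delta_0=\phi_{24}-\phi_{34}-\phi_{25}+\phi_{35}.
\]
If $\delta_0$ vanished identically, then $\phi$ would be additive, hence linear. Exchanging $z_2$ and $z_3$ changes the sign of $\delta_0$. By continuity, we can therefore choose the points so that $\delta_0<0$ and their fifteen distances are positive and distinct. Let $\mu$ be uniform on $\{z_ie\}$.

Define an antisymmetric matrix $A$ and a symmetric matrix $S$ by
\[
A_{12}=A_{23}=A_{31}=1,\qquad S_{14}=S_{56}=1,\qquad S_{15}=S_{46}=-1,
\]
with all entries not determined by these equal to zero. Both have zero row sums, and $\sum_{i,j,k}A_{ij}\phi_{jk}S_{ik}=\delta_0$. Let $\eta$ be the $14$th derivative of a nonzero even function in $C_c^\infty(-1,1)$. Set
\[
f_{ij}=A_{ij}\eta+S_{ij}\eta',\qquad h_\eps(r)=\sum_{z_i>z_j}f_{ij}\Big(\frac{r-(z_i-z_j)}\eps\Big).
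\]
Then $f_{ji}(-s)=-f_{ij}(s)$ and
\begin{equation}\label{eq:stress}
\sum_jf_{ij}=0\qquad\text{for every }i .
\end{equation}
For all $i,j$ and $y\in\R^d$ we have
\begin{equation}\label{eq:taylor}
F_{h_\eps}\big((z_i-z_j)e+\eps y\big)=f_{ij}(y_1)e+\eps R_{ij}(y)+O\big(\eps^2(1+|y|)^4\big),
\end{equation}
where $|R_{ij}|+|\nabla R_{ij}|\le C(1+|y|)^2$. This is Taylor's formula when $\eps|y|$ is below a small constant. Otherwise the error term dominates all the others.

\emph{Step 2: two estimates.} Let $G_\eps(\bx)=\ip{F_{h_\eps}(x_1-x_2)}{F_{h_\eps}(x_1-x_3)}$. It is supported in the set $U_\eps\subset\R^{dN}$ on which $|x_1-x_2|$ and $|x_1-x_3|$ are each within $\eps$ of one of the fifteen distances. For small $\eps$, smooth $\zeta$, $0\le n\le14$ and any $\bx$,
\begin{equation}\label{eq:two}
\Big|\int G_\eps\zeta\Big|\le C\eps^n\sum_{l\le n}\int_{U_\eps}|\nabla^l\zeta|,\qquad\int_{U_\eps}\gs_t(\by-\bx)\,d\by\le\frac{C\eps^2}t .
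\end{equation}
For the first bound, integrate by parts $n$ times in the radial variable $|x_2-x_1|$, which stays away from $0$ on $U_\eps$. For the second, note that the integral of a translate of $\gs_t$ over a sphere in $\R^d$ is at most $\|\nabla\gs_t\|_{L^1}\le Ct^{-1/2}$. Apply this to $y_2$ and $y_3$, with $y_1$ fixed.

\emph{Step 3: freezing the drift.} Fix a starting point $\bx$ in the support of $\mu^{\otimes N}$. Let $b=-\nabla J$, and let $p_s$ be the density of $\bX^s$. By \eqref{eq:holder}, $|b(\by)-b(\by')|\le C(|\by-\by'|^\gamma+|\by-\by'|)$. By Theorem \ref{thm:mpz}, the field $m_s=(b-b(\bx))p_s$ is continuous, and $|m_s|\le Cs^{\gamma/2}\gs_{Cs}(\cdot-\bx)$ for $s\le T$. Duhamel's formula reads
\[
\E_{\bx}G_\eps(\bX^t)-\E G_\eps(\bx+tb(\bx)+\bB^t)=-\int_0^t\!\int G_\eps\,\zeta_{s,t-s}\,d\by\,ds,
\]
where $\zeta_{s,q}(\by)=\operatorname{div}(\gs_q*m_s)(\by-qb(\bx))$. For $s+q\le T$ and $l\le2$,
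\begin{equation}\label{eq:zeta}
|\nabla^l\zeta_{s,q}|\le Cq^{-(l+1)/2}s^{\gamma/2}\,\gs_{C(s+q)}(\cdot-\bx-qb(\bx)).
\end{equation}
Put $q=\eps^2\tau$ and use \eqref{eq:two} with $n=0$ and $n=2$. This gives
\begin{equation}\label{eq:dom}
\eps^{-1}\Big|\int G_\eps\,\zeta_{s,\eps^2\tau}\Big|\le Cs^{\gamma/2-1}\min(\tau^{-1/2},\tau^{-3/2}),
\end{equation}
and the right side is integrable on $(0,T)\times(0,\infty)$.

For fixed $s$, the field $m_s$ is uniformly continuous, so $\sqrt q\,\|\zeta_{s,q}\|_\infty\to0$ as $q\to0$. Taking the geometric mean with \eqref{eq:zeta} shows that $\sqrt q\,|\zeta_{s,q}|$ is at most $o(1)$ times a translate of $\gs_{2C(s+q)}$. By \eqref{eq:two}, the left side of \eqref{eq:dom} tends to zero for fixed $(s,\tau)$. Dominated convergence yields
\[
\int_0^T\E_{\bx}G_\eps(\bX^t)\,dt=\int_0^T\E G_\eps(\bx+tb(\bx)+\bB^t)\,dt+o(\eps^3).
\]

\emph{Step 4: the main term.} Put $t=\eps^2\tau$. By \eqref{eq:two} with $n=14$, the last integrand is $O(\tau^{-8})$. So the range $\tau>\eps^{-1/6}$ contributes $O(\eps^{2+7/6})=o(\eps^3)$.

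Now let $\tau\le\eps^{-1/6}$ and $(x_1,x_2,x_3)=(z_ie,z_je,z_ke)$. The two relative positions of the frozen process are distributed as
\[
(z_i-z_j)e+\eps(y+\eps\tau\kappa e),\qquad(z_i-z_k)e+\eps(y'+\eps\tau\kappa'e),
\]
where $y=\bB_1^\tau-\bB_2^\tau$, $y'=\bB_1^\tau-\bB_3^\tau$, $\kappa e=b_1(\bx)-b_2(\bx)$ and $\kappa'e=b_1(\bx)-b_3(\bx)$. Up to terms that are free of $j$ or free of $k$, we have $\kappa=\phi_{jk}/N$ and $\kappa'=-\phi_{jk}/N$.

Insert \eqref{eq:taylor}, expand to first order in $\eps$, and average over $\bx$. By \eqref{eq:stress}, summation over $j$ or $k$ removes the term of order zero, the terms containing $R$, and all drift terms other than $\pm\phi_{jk}/N$. The two remaining terms are equal by symmetry. Up to an error $O(\eps^2(1+\tau)^4)$, the average is therefore
\[
\frac{2\eps\tau}{6^3N}\sum_{i,j,k}\phi_{jk}\,\E\big[f_{ij}'(y_1)f_{ik}(y_1')\big]
=\frac{2\eps\tau\delta_0}{6^3N}\,\E\big[\eta'(y_1)\eta'(y_1')-\eta''(y_1)\eta(y_1')\big].
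\]
Here the terms with $A_{ij}A_{ik}$ and $S_{ij}S_{ik}$ cancel because $\phi_{jk}$ is antisymmetric. The error contributes $O(\eps^{4-5/6})=o(\eps^3)$ to the time integral. Hence the limit in the theorem equals $2\delta_0c_*/(6^3N)$, where
\[
c_*=\int_0^\infty\tau\,\E\big[\big((\eta_\tau')^2-\eta_\tau\eta_\tau''\big)(B^\tau)\big]\,d\tau,\qquad\eta_\tau=\eta*\gs_\tau,
\]
and $B$ is a real Brownian motion. The functions $\eta_\tau,\eta'_\tau,\eta_\tau''$ are uniformly $O((1+\tau)^{-7})$. The function $\ell(\tau)=\E\,\eta_\tau(B^\tau)^2$ has derivative $\E[((\eta_\tau')^2+2\eta_\tau\eta_\tau'')(B^\tau)]$. An integration by parts now gives
\[
c_*=\frac32\int_0^\infty\tau\,\E\,\eta_\tau'(B^\tau)^2\,d\tau+\frac12\int_0^\infty\ell(\tau)\,d\tau>0 .
\]
Since $\delta_0<0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Theorem \ref{thm:linear} and Remark \ref{rem:zero} settle the linear case. If $\phi$ is not linear, fix $\eps$ with $\bar I_T(h_\eps)<0$ in Theorem \ref{thm:fail}. The function $\bx\mapsto\int_0^T\E_{\bx}G_\eps(\bX^t)\,dt$ is continuous, by Theorem \ref{thm:mpz} and Scheff\'e's lemma. So the inequality persists when $\mu$ is convolved with a narrow smooth bump.
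\end{proof}

\subsection{A counterexample with Gaussian initial law}

The initial laws from the linear case of \cite{LLMTZ} cannot in general be combined with the potentials from its nonlinear case.

\begin{proposition}\label{prop:gauss}
Let $d=1$ and $N\ge3$. There are $\theta,L,T>0$ such that the coercivity condition fails on $[0,T]$ for i.i.d.\ $\mathcal N(0,L^2)$ initial positions and the negative definite potential
\[
\Phi(r)=\tfrac\theta2r^2+\tfrac13(1-\cos3r)+\tfrac14(1-\cos4r).
\]
\end{proposition}
\begin{proof}
First let $\theta=0$, and start the system from the uniform law on $(\R/2\pi\mathbb Z)^N$. Write $\langle\cdot\rangle$ for the mean over this torus. For $h=\sin$ we have $I_t(h)=\langle e^{t\mathcal L}G\rangle$, where $\mathcal L=\frac12\Delta-\nabla J\cdot\nabla$ and
\[
G=\tfrac12\cos(x_2-x_3)-\tfrac12\cos(2x_1-x_2-x_3).
\]
Each nonzero frequency of $J$ has exactly two nonzero coordinates, equal to $\pm3$ or to $\pm4$. Hence $\langle G\rangle=0$, $\langle\mathcal LG\rangle=\langle G\Delta J\rangle=0$, and $\langle\mathcal L^2G\rangle=-\langle\Delta J\,\nabla J\cdot\nabla G\rangle$. A sum of frequencies belonging to two different pairs has a coordinate of modulus at least $3$. So only the pair $\{2,3\}$ contributes to the last mean. With $s=x_2-x_3$ and $K(s)=\sin3s+\sin4s$,
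\[
\langle\mathcal L^2G\rangle=\frac2{N^2}\langle K'(s)K(s)\sin s\rangle=-\frac1{N^2}\langle K(s)^2\cos s\rangle=-\frac1{2N^2}.
\]
Thus $\bar I_T(h)<0$ for a small $T$. Modulo $2\pi$, the law $\mathcal N(0,L^2)$ tends to the uniform law, so the inequality holds for a large $L$. By Gronwall's lemma it persists for small $\theta>0$.
\end{proof}

\section{Nonlinear systems at equilibrium}\label{sec:eq}

This section proves Theorem \ref{thm:main}(b). Put $k(u)=e^{-2\Phi(|u|)/(N\sigma^2)}$. The density \eqref{eq:gibbs} equals $Z^{-1}k(u-v)k_w(u)k_w(v)q(w)$, where
\[
k_w(u)=k(u)\prod_{l\ge4}k(u-w_l),\qquad q(w)=\prod_{l\ge4}k(w_l)\prod_{4\le l<n}k(w_l-w_n).
\]
The form $I_t$ does not depend on $t$. For $h\in L^2(\bar\rho_T)$ it is the absolutely convergent integral
\begin{equation}\label{eq:Ieq}
I(h)=\frac1Z\int q(w)\iint\ip{(k_wF_h)(u)}{(k_wF_h)(v)}\,k(u-v)\,du\,dv\,dw .
\end{equation}

\begin{theorem}\label{thm:eq}
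Let $\Phi$ be continuous, with $Z<\infty$.
\begin{itemize}
\item[\rm(i)] If $\Phi(|u-v|)$ is negative definite, the coercivity condition holds.
\item[\rm(ii)] If $k(u-v)$ is positive definite and $\liminf_{r\to\infty}\Phi(r)/r>0$, the condition holds.
\item[\rm(iii)] Suppose that $N=3$ and $k\in L^1$, or that $\Phi(r)-ar^\alpha$ has a finite limit at infinity for some $a>0$ and $\alpha\in(1,2)$. If $I\ge0$, then $k(u-v)$ is positive definite.
\item[\rm(iv)] If $\Phi(r)=ar^\alpha$ with $a>0$ and $2<\alpha<4$, then $I(h)<0$ for some $h$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main}(b) follows. For the converse in (b).1, the growth assumption makes $k$ integrable for every $\sigma$. By (iii), $e^{-c\Phi(|u-v|)}$ is then positive definite for every $c>0$, and Schoenberg's theorem applies.

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem \ref{thm:eq}(i) and (ii)]
If $k$ is integrable and $\hat k>0$ a.e., coercivity follows from \eqref{eq:Ieq}: apply Lemma \ref{lem:fourier} to the components of $k_wF_h$, for a.e.\ $w$. This proves (ii), since there $\hat k$ is nonnegative, real analytic and not identically zero.

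In (i), the L\'evy--Khintchine formula gives $k(u)=e^{-c|u|^2-\psi(u)}$, with $c\ge0$ and a radial $\psi(u)=\int(1-\cos\ip\xi u)\,\Lambda(d\xi)$. If $\psi$ is bounded, then $Z<\infty$ forces $c>0$. In this case $\hat k$ is a Gaussian convolved with a probability measure, and the previous paragraph applies. If $\psi$ is unbounded, apply Lemma \ref{lem:jump} to the components of $F_h$, with
\[
dm=Z^{-1}e^{-c|u-v|^2}k_w(u)k_w(v)q(w)\,du\,dv\,dw .
\]
This measure is reflection positive by Lemma \ref{lem:schur}, applied to Lebesgue measure.
\end{proof}

\subsection{Necessary conditions}

Radial fields suffice to detect positive definiteness because a sphere of large radius is nearly flat.

\begin{proof}[Proof of Theorem \ref{thm:eq}(iii)]
The kernel $f(u,v)=\int k_w(u)k_w(v)q(w)\,dw$ is continuous, positive and invariant under simultaneous orthogonal maps. Let $\tilde f(u,v)=f(u,v)/\sqrt{f(u,u)f(v,v)}$, which lies in $(0,1]$. We claim that
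\begin{equation}\label{eq:flat}
\tilde f(u,u-y)\to1\qquad\text{as }|u|\to\infty,\text{ for each fixed }y .
\end{equation}
Assume this for the moment. Take a real $\chi\in C_c(\R)$ and put $h_R(|u|)=\chi(|u|-R)f(u,u)^{-1/2}$. With $u=(R+s)e$, rotation invariance gives
\[
\frac{Z\,I(h_R)}{|S^{d-1}|R^{d-1}}=\iint\Big(1+\frac sR\Big)^{d-1}\chi(s)\,\chi(|u-y|-R)\,\frac{\ip e{u-y}}{|u-y|}\,\tilde f(u,u-y)\,k(y)\,dy\,ds .
\]
By dominated convergence, as $R\to\infty$ this tends to
\[
\iint\chi(s)\chi(s-y_1)k(y)\,dy\,ds=\frac1{2\pi}\int|\hat\chi(\tau)|^2\,\hat k(\tau e)\,d\tau .
\]
The limit is nonnegative for every $\chi$. Since $\hat k$ is radial and continuous, $\hat k\ge0$, as required.

It remains to prove \eqref{eq:flat}. For $N=3$ we have $\tilde f=1$. For $N\ge4$, let $Q_u$ be the probability measure proportional to $k_w(u)^2q(w)\,dw$, so that $\tilde f(u,v)=\int\sqrt{dQ_u\,dQ_v}$. The density of $Q_u$ is within constant factors of the normalization of $e^{-cH}$, where $c=2a/(N\sigma^2)$ and
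\[
H(w)=\sum_l\big(2|u-w_l|^\alpha+|w_l|^\alpha\big)+\sum_{l<n}|w_l-w_n|^\alpha .
\]
This convex function is minimal at $w^*=(\lambda u,\dots,\lambda u)$, where $\lambda\in(0,1)$ solves $\lambda^{\alpha-1}=2(1-\lambda)^{\alpha-1}$.

Let $R=|u|$ be large and let $\delta=\frac34(2-\alpha)$. On the ball $|w-w^*|\le R^\delta$, the Hessian of the first sum is comparable to $R^{\alpha-2}\,\mathrm{Id}$. Hence $H-H(w^*)\le C$ for $|w-w^*|\le1$. By convexity, also
\[
H(w)-H(w^*)\ge c'R^{(2-\alpha)/2}\,\frac{|w-w^*|}{R^\delta}\qquad\text{for }|w-w^*|\ge R^\delta .
\]
So the mass of $Q_u$ outside that ball tends to zero. The same argument applies to $v=u-y$. Thus the ball $|w-w^*|\le2R^\delta$ has mass tending to one for both $Q_u$ and $Q_v$. On it, $|v-w_l|^\alpha-|u-w_l|^\alpha$ has oscillation $O(R^{\alpha-2+\delta})=o(1)$. The remainder $\Phi-ar^\alpha$ contributes $o(1)$ as well, because $|u-w_l|\to\infty$ there. Therefore $dQ_v/dQ_u\to1$ uniformly on this ball, which gives \eqref{eq:flat}.
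\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}(iv)]
Here $k=e^{-c|u|^\alpha}$. Expanding the exponential at the origin and transforming the homogeneous terms gives the classical asymptotics
\[
\lim_{|\xi|\to\infty}|\xi|^{d+\alpha}\hat k(\xi)=-c\,2^{d+\alpha}\pi^{d/2}\,\frac{\Gamma(\frac{d+\alpha}2)}{\Gamma(-\frac\alpha2)}<0 .
\]
Let $s=(d+\alpha)/2$. Then $k$ belongs to the Sobolev space $H^s$, which is an algebra because $s>d/2$. By duality, $\|k_wF\|_{H^{-s}}\le C\|F\|_{H^{-s}}$ uniformly in $w$. Since $k_w>0$, the function $1/k_w$ is locally in $H^s$. So $\|k_wF\|_{H^{-s}}\ge c_w\|F\|_{H^{-s}}$, with $c_w>0$, for $F$ supported in $|u|\le2$.

Choose $h_n\in C_c^\infty(1,2)$ such that the $F_{h_n}$ are orthonormal in $H^{-s}$. For fixed $w$, the fields $G_n=k_wF_{h_n}$ have a common compact support and tend weakly to zero in $H^{-s}$. Hence $\hat G_n\to0$ locally uniformly, while $\|G_n\|_{H^{-s}}\ge c_w$. It follows that $\limsup_n\int|\hat G_n|^2\hat k<0$. These integrals are bounded uniformly in $n$ and $w$, and $q$ is integrable. Fatou's lemma in \eqref{eq:Ieq} gives $\limsup_nI(h_n)<0$.
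\end{proof}

\section{Nonlinear systems out of equilibrium}\label{sec:noneq}

This section proves Theorem \ref{thm:main}(c). We take $\sigma=1$ and write $\alpha=2\beta\in[1,2)$. The law of $\br^t$ is no longer explicit, so we look for a class of laws that the dynamics preserves.

\begin{definition}\label{def:adm}
An exchangeable law on $\R^{dN}$ is \emph{admissible} if the measure $e^{J}\Law(\br)$ is reflection positive in the variables $\br=(u,v,w)$.
\end{definition}

Under $\mu^{\otimes N}$, the law of $\br$ is reflection positive: condition on all particles except the second and third. For the potentials \eqref{eq:pot} and $c\ge0$, multiplication by $e^{-cJ}$ preserves reflection positivity, by Schoenberg's theorem and Lemma \ref{lem:schur}. Hence the laws \eqref{eq:init} are admissible. So are their mixtures, and so is any exchangeable law at equilibrium. The following theorem therefore implies Theorem \ref{thm:main}(c), by integration in $t$.

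\begin{theorem}\label{thm:noneq}
There is $\theta_*(d,\beta)\in[0,\infty)$, equal to zero under \eqref{eq:range}, such that the following holds for the potentials \eqref{eq:pot} and every $N\ge3$. If $\mu_0$ is admissible, then for each $t>0$ the law of $\bX^t$ is admissible, and $I_t(h)>0$ for every nonzero $h\in L^2(\rho_t)$.
\end{theorem}

We first reduce the theorem to an inequality that does not involve time, and then prove that inequality.

\subsection{Reflection positivity on path space}

Let $\mathcal D_0$ be the space of real $\varphi\in C_c^\infty(\R^d)$ with $\int\varphi=0$. Define the three-body kernel
\begin{equation}\label{eq:W}
W(x,y)=-\ip{K(x-y)}{K(x)-K(y)}-\ip{K(x)}{K(y)}
\end{equation}
and, with $\operatorname{div}K$ taken in the sense of distributions, the form
\[
\mathcal V(\varphi)=\iint\varphi(x)\varphi(y)\Big[(\operatorname{div}K)(x-y)-\frac1N|K(x-y)|^2+\frac{N-2}NW(x,y)\Big]dx\,dy .
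\]

\begin{proposition}\label{prop:path}
Let $\Phi(r)=ar^\alpha+\frac\theta2r^2$. If $\mathcal V\ge0$ on $\mathcal D_0$, then the dynamics \eqref{eq:sys} preserves admissibility.
\end{proposition}
\begin{proof}
Consider the distribution $V=\frac12(\Delta J-|\nabla J|^2)$. Expanding the square shows that, up to terms that are free of $x_2$ or free of $x_3$,
\[
NV=(\operatorname{div}K)(x_2-x_3)-\frac1N|K(x_2-x_3)|^2+\frac1N\sum_{l\ne2,3}W(x_2-x_l,x_3-x_l).
\]
Let $\eta_\delta$ be a compactly supported mollifier on $\R^d$, and let a subscript $\delta$ on any other function denote convolution with $\eta_\delta^{\otimes N}$. Then $V_\delta$ is smooth, symmetric and translation invariant. Take points $y_p\in\R^d$ and real numbers $c_p$ with $\sum c_p=0$, and put $\varphi=\sum_pc_p\eta_\delta(y_p-\cdot)\in\mathcal D_0$. The sum
\[
N\sum_{p,q}c_pc_qV_\delta(x_1,y_p,y_q,x_4,\dots,x_N)
\]
is an average of values of $\mathcal V$ at translates of $\varphi$, so it is nonnegative. Thus $-V_\delta(u,v,w)$ is negative definite in $(u,v)$ for each $w$.

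Let $\bY^s=\bX^0+\bB^s$, and let $\by=(\by_2,\by_3,\by')$ be its path of relative positions on $[0,t]$. Here $\by_j=\bY_1-\bY_j$ and $\by'=(\by_4,\dots,\by_N)$. The measure $e^{J(\by^0)}\Law(\by)$ is reflection positive on path space. Indeed, given a test function $g$, fix the paths $\bB_l$ with $l\ne2,3$ and integrate out $\bB_2$ and $\bB_3$. This turns $g(\by_2,\by')g(\by_3,\by')$ into a product $\tilde g(u,w)\tilde g(v,w)$ of functions of the initial point, where $\tilde g$ is bounded with bounded support. Admissibility of $\mu_0$ then applies.

By Schoenberg's theorem, $\exp\int_0^tV_\delta(\by^s)\,ds$ is positive definite in the paths $(\by_2,\by_3)$. Let $g$ now be a bounded function on $\R^d\times\R^{d(N-3)}$ with bounded support, and put $G(u,v,w)=g(u,w)g(v,w)$. Let $\Omega_R$ be the event that $|\by_j^s|\le R$ for all $j$ and $s\le t$. Its indicator also has the product form of a test function. Lemma \ref{lem:schur} gives
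\begin{equation}\label{eq:approx}
\E\Big[\mathbf 1_{\Omega_R}\,G(\by^t)\exp\Big(J(\by^0)+\int_0^tV_\delta(\by^s)\,ds\Big)\Big]\ge0 .
\end{equation}
By It\^o's formula, the exponential equals $e^{J(\by^0)-J_\delta(\by^0)+J_\delta(\by^t)}\,\mathcal E_\delta$, where
\[
\mathcal E_\delta=\exp\Big(-\int_0^t\ip{\nabla J_\delta(\bY^s)}{d\bB^s}-\frac12\int_0^t(|\nabla J|^2)_\delta(\bY^s)\,ds\Big).
\]
Let $\mathcal E$ be the same expression without mollification. Since $\nabla J$ has at most linear growth, $\mathcal E$ is the Girsanov density of the law of $\bX$ with respect to that of $\bY$ \cite[Sections 3.5 and 5.3]{KS}.

Until some $|\by_j|$ exceeds $R$, the integrands in $\mathcal E_\delta$ are bounded uniformly in $\delta\le1$. They converge a.e.\ as $\delta\to0$, because $\nabla J$ is continuous off a null set. Hence $\mathbf 1_{\Omega_R}\mathcal E_\delta$ is bounded in $L^2$ and tends to $\mathbf 1_{\Omega_R}\mathcal E$ in probability, so also in $L^1$. Moreover $J_\delta\to J$ locally uniformly in $\br$. Let $\delta\to0$ and then $R\to\infty$ in \eqref{eq:approx}, noting that $Ge^J$ is bounded. We obtain
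\[
\E\big[G(\br^t)e^{J(\br^t)}\big]=\E\big[G(\by^t)e^{J(\by^t)}\mathcal E\big]\ge0 .
\]
Since exchangeability is preserved as well, the law of $\bX^t$ is admissible.
\end{proof}

\subsection{The three-body kernel of a power potential}

Write $|u|^\alpha=\int(1-\cos\ip\xi u)\,\nu(\xi)\,d\xi$, where $\nu$ is a positive multiple of $|\xi|^{-d-\alpha}$. Let $W_\alpha$ be the kernel \eqref{eq:W} for $K_\alpha=\nabla|u|^\alpha$, and put $\mathcal W_\alpha(\varphi)=\iint\varphi(x)\varphi(y)W_\alpha(x,y)\,dx\,dy$. We begin with a bound that holds for all exponents.

\begin{lemma}\label{lem:bound}
For $1\le\alpha<2$ there is $C_0=C_0(d,\alpha)$ such that
\[
|\mathcal W_\alpha(\varphi)|\le C_0\int|\xi|^{2-\alpha}|\hat\varphi(\xi)|^2\nu(\xi)\,d\xi\qquad\text{for all }\varphi\in\mathcal D_0 .
\]
\end{lemma}
\begin{proof}
For $0<\delta<1$, let $\kappa(\xi)=\xi\,\nu(\xi)(e^{-\delta|\xi|^2}-e^{-|\xi|^2/\delta})$. This field is odd and integrable. It satisfies $|\kappa|+|\xi||\nabla\kappa|\le C|\xi|^{1-d-\alpha}$ uniformly in $\delta$. The field
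\[
-i\int e^{i\ip\xi x}\kappa(\xi)\,d\xi=K_\alpha*\gs_{2\delta}(x)-K_\alpha*\gs_{2/\delta}(x)
\]
tends to $K_\alpha$ a.e.\ and locally boundedly as $\delta\to0$. So it suffices to prove the bound for its kernel \eqref{eq:W}, which equals
\[
\iint e^{i\ip{\xi_1}x+i\ip{\xi_2}y}\,S\,d\xi_1\,d\xi_2,\qquad S=\sum_{1\le i<j\le3}\ip{\kappa(\xi_i)}{\kappa(\xi_j)},\quad\xi_3=-\xi_1-\xi_2 .
\]
If $|\xi_1|\le|\xi_2|\le|\xi_3|$, then $|\xi_2|\ge|\xi_3|/2$ and
\[
|\kappa(\xi_2)+\kappa(\xi_3)|=|\kappa(\xi_2)-\kappa(\xi_2+\xi_1)|\le C|\xi_1||\xi_3|^{-d-\alpha}.
\]
Since $S$ is symmetric and $d+\alpha\ge2$, it follows that
\[
|S|\le C\big(\min_i|\xi_i|\big)^{2-d-\alpha}\big(\max_i|\xi_i|\big)^{-d-\alpha}.
\]
The right side is integrable in $\xi_2$, and by scaling $\int|S|\,d\xi_2\le C|\xi_1|^{2-d-2\alpha}$. We conclude with $2|\hat\varphi(\xi_1)\hat\varphi(\xi_2)|\le|\hat\varphi(\xi_1)|^2+|\hat\varphi(\xi_2)|^2$.
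\end{proof}

The next inequality is what allows pure powers.

\begin{proposition}\label{prop:three}
If \eqref{eq:range} holds, then $\mathcal W_\alpha\ge0$ on $\mathcal D_0$.
\end{proposition}
\begin{proof}
If $\alpha=1$, then \eqref{eq:range} forces $d=1$, and $W_\alpha=-1$ a.e. So let $\alpha>1$. We show that the continuous kernel
\[
\tilde W(x,y)=W_\alpha(x,y)+|K_\alpha(x)|^2+|K_\alpha(y)|^2
\]
is positive definite. It defines the same form on $\mathcal D_0$.

For unit vectors $\omega,\omega'$, put $D(t)=t^\alpha+1-|t\omega-\omega'|^\alpha$. Direct differentiation gives $D'(0)=\alpha\ip\omega{\omega'}$ and
\[
\tilde W(r\omega,s\omega')=\alpha(rs)^{\alpha-1}\big[D'(r/s)+D'(s/r)-D'(0)\big].
\]
As a kernel on the sphere, $D(t)$ acts on spherical harmonics of degree $\ell$ as multiplication by a number $D_\ell(t)$. When $d=1$, we have $\ell\in\{0,1\}$. In the variable $\log r$, it suffices to show that
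\[
w_\ell(\tau)=D_\ell'(e^\tau)+D_\ell'(e^{-\tau})-D_\ell'(0)
\]
is a positive definite function on $\R$ for each $\ell$. We have $D_\ell(0)=0$, $D_\ell'(t)=D_\ell'(0)+O(t^{\alpha-1})$ as $t\to0$, and $D_\ell'(t)=O(t^{\alpha-2})$ as $t\to\infty$. So $w_\ell$ is even, continuous and integrable, and we need $\hat w_\ell\ge0$.

For $\alpha-1<\re z<1$,
\begin{equation}\label{eq:mellin}
\int_0^\infty D_\ell(t)\,t^{-z-1}dt=M_\ell(z):=-\frac{\pi^{d/2}\Gamma(\frac{d+\alpha}2)}{\Gamma(-\frac\alpha2)}\cdot\frac{\Gamma(\frac{\ell+z-\alpha}2)\,\Gamma(\frac{\ell-z}2)}{\Gamma(\frac{\ell+d+z}2)\,\Gamma(\frac{\ell+d+\alpha-z}2)} .
\end{equation}
To see this, first replace $D(t)$ by $-|t\omega-\omega'|^\alpha$ and take $-1<\alpha<\re z<0$. The identity is then formula \eqref{eq:riesz}. The eigenvalue of this kernel has a convergent expansion in powers $t^j$ for $t<1$, and in powers $t^{\alpha-j}$ for $t>1$. So the integrals over $(0,1)$ and $(1,\infty)$ continue meromorphically in $(\alpha,z)$, and their sum remains $M_\ell(z)$. For a pure power of $t$, the two continued integrals cancel. Adding $t^\alpha+1$ therefore does not change the sum, and \eqref{eq:mellin} follows.

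An integration by parts gives, in the same strip,
\[
\int_0^\infty\big[D_\ell'(t)-D_\ell'(0)\mathbf 1_{\{t<1\}}\big]t^{-z}dt=zM_\ell(z)-\frac{D_\ell'(0)}{1-z}.
\]
The left side converges for $\alpha-1<\re z<\alpha$. So the identity extends to $z=1+2iy$ with $y>0$, where the last term is purely imaginary. Taking real parts, we find
\[
\hat w_\ell(2y)=2\re\big[zM_\ell(z)\big],\qquad z=1+2iy .
\]
The first factor in \eqref{eq:mellin}, including its sign, is positive for $1<\alpha<2$. Let $\Psi(x)=\partial_x\operatorname{Im}\log\Gamma(x+iy)$. The argument of $M_\ell(1+2iy)$ is then
\begin{equation}\label{eq:Theta}
\Theta=\int_0^{1-\beta}\Big[\Psi\Big(\frac{\ell-1}2+t\Big)-\Psi\Big(\frac{\ell+d+1}2-t\Big)\Big]dt .
\end{equation}
Lemma \ref{lem:gamma} shows that $0\le\Theta\le\arctan\frac1{2y}=\frac\pi2-\arg z$ under \eqref{eq:range}. Hence $\re[zM_\ell(z)]\ge0$.
\end{proof}

\begin{remark}\label{rem:sharp}
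For $\beta\in(\frac12,1)$, condition \eqref{eq:range} is also necessary in Proposition \ref{prop:three}. By Stirling's formula, $2y\Theta\to(1-\beta)(d+2\beta)$ as $y\to\infty$, whereas $2y\arctan\frac1{2y}\to1$. So $\hat w_\ell(2y)<0$ for large $y$ when \eqref{eq:range} fails.
\end{remark}

\subsection{Coercivity at every time}

\begin{proof}[Proof of Theorem \ref{thm:noneq}]
Here $K(u)=aK_\alpha(u)+\theta u$ with $\theta\ge0$. Euler's identity $\ip u{K_\alpha(u)}=\alpha|u|^\alpha$ gives
\begin{align*}
|K(u)|^2&=a^2\alpha^2|u|^{2\alpha-2}+2a\alpha\theta|u|^\alpha+\theta^2|u|^2,\\
W(x,y)&=a^2W_\alpha(x,y)-a\alpha\theta\big(|x-y|^\alpha+|x|^\alpha+|y|^\alpha\big)+\theta^2\big(\ip xy-|x|^2-|y|^2\big).
\end{align*}
Let $\varphi\in\mathcal D_0$. Terms that depend only on $x$ or only on $y$ do not contribute to $\mathcal V(\varphi)$. The kernels $-|x-y|^{2\alpha-2}$, $-|x-y|^2$ and $\ip xy$ contribute nonnegative amounts. The kernels $-|x-y|^\alpha$ and $(\operatorname{div}K_\alpha)(x-y)$ give $\int|\hat\varphi|^2\nu$ and $\int|\xi|^2|\hat\varphi|^2\nu$, respectively. Therefore
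\[
\mathcal V(\varphi)\ge a\int\big(|\xi|^2+\alpha\theta\big)|\hat\varphi|^2\nu\,d\xi+\frac{N-2}N\,a^2\,\mathcal W_\alpha(\varphi).
\]
Under \eqref{eq:range}, this is nonnegative by Proposition \ref{prop:three}, and we set $\theta_*=0$. Otherwise we set $\theta_*=C_0^{2/\alpha}/\alpha$. Considering separately $|\xi|^\alpha\ge C_0a$ and $|\xi|^\alpha<C_0a$, we get $C_0a|\xi|^{2-\alpha}\le|\xi|^2+\alpha\theta$. Then $\mathcal V(\varphi)\ge0$ by Lemma \ref{lem:bound}.

By Proposition \ref{prop:path}, $\Law(\br^t)=e^{-J}m_t$ with $m_t$ reflection positive. By Lemma \ref{lem:schur}, all factors of $e^{-J}$ except one can be absorbed into $m_t$:
\[
\Law(\br^t)=e^{-\frac aN|u-v|^\alpha}\,m,\qquad m\text{ reflection positive}.
\]
For $t>0$, the law of $\br_{12}^t$ has a density, so $F_h$ is nonzero under this law whenever $h\ne0$ in $L^2(\rho_t)$. Lemma \ref{lem:jump}, applied to the components of $F_h$, gives $I_t(h)>0$.
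\end{proof}

\begin{remark}
None of our proofs of positivity uses that $h$ is radial. They give $\E\ip{F(\br_{12}^t)}{F(\br_{13}^t)}>0$, averaged over time in Theorem \ref{thm:linear}, for every nonzero square-integrable vector field $F$.
\end{remark}

\appendix
\section{Appendix}\label{sec:app}

\subsection{Positive and negative definite kernels}

A symmetric real kernel $k$ on a set is \emph{positive definite} if $\sum c_pc_qk(x_p,x_q)\ge0$ for all finite families of points and real coefficients. It is \emph{negative definite} if this sum is at most zero whenever $\sum c_p=0$. We use the following facts; see \cite[Chapter 3]{BCR} and \cite[Section 8]{Sato}.
\begin{itemize}
\item (Schoenberg.) A kernel $\psi$ is negative definite if and only if $e^{-c\psi}$ is positive definite for every $c>0$.
\item The kernel $|u-v|^p$ is negative definite on $\R^d$ for $0<p\le2$.
\item (L\'evy--Khintchine.) If $\Phi$ is continuous, $\Phi(0)=0$ and $\Phi(|u-v|)$ is negative definite on $\R^d$, then $\Phi(|u|)=c|u|^2+\int(1-\cos\ip\xi u)\,\Lambda(d\xi)$. Here $c\ge0$, and $\Lambda$ is an orthogonally invariant L\'evy measure, that is, a measure on $\R^d\setminus\{0\}$ with $\int\min(1,|\xi|^2)\,d\Lambda<\infty$.
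\end{itemize}

\subsection{Transition densities and Riesz potentials}

\begin{theorem}[{\cite[Theorem 1.2]{MPZ}}]\label{thm:mpz}
Let $b$ be measurable with $|b(\bx)-b(\by)|\le C(1+|\bx-\by|)$. The equation $d\bX^t=b(\bX^t)\,dt+d\bB^t$ has a unique weak solution, and its transition density $p_t(\bx,\by)$ is continuous in $\bx$ and $\by$. For each $T$ and $\bx$ there is $C'$ such that $p_t(\bx,\by)\le C'\gs_{C't}(\by-\bx)$ for $0<t\le T$.
\end{theorem}

In \cite{MPZ} the Gaussian is centered on the flow of a mollified drift. For fixed $\bx$ this flow stays within $O(t)$ of $\bx$, which gives the form above.

We also use the classical formula for Riesz potentials of homogeneous functions; it is the Mellin multiplier in \cite[Proposition 2]{DKK}. If $Y$ is a spherical harmonic of degree $\ell$, $|\omega|=1$ and $-d<\alpha<\re z<0$, then
\begin{equation}\label{eq:riesz}
\int_{\R^d}|\omega-x|^\alpha\,|x|^{z-d-\alpha}\,Y\Big(\frac x{|x|}\Big)dx=-M_\ell(z)\,Y(\omega),
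\end{equation}
where $M_\ell$ is the expression in \eqref{eq:mellin}.

\subsection{An inequality for the argument of the Gamma function}

\begin{lemma}\label{lem:gamma}
Let $\beta\in(\frac12,1)$ satisfy \eqref{eq:range}. For every integer $\ell\ge0$ and every $y>0$, the number $\Theta$ in \eqref{eq:Theta} satisfies $0\le\Theta\le\arctan\frac1{2y}$.
\end{lemma}
\begin{proof}
Put $\eps=1-\beta\in(0,\frac12)$ and $P(x)=y/(x^2+y^2)$. Then $\Psi(x)=\sum_{n\ge0}P(x+n)$, which decreases on $[0,\infty)$, and $\arctan\frac1{2y}=\int_0^{1/2}P$. Condition \eqref{eq:range} reads
\begin{equation}\label{eq:range2}
\eps\big(\tfrac d2-\eps\big)\le\tfrac12-\eps .
\end{equation}
With $x_1=\frac{\ell+1}2$, we have
\[
\Theta=\int_0^\eps P(x_1-1+t)\,dt+R,\qquad R=\int_0^\eps\big[\Psi(x_1+t)-\Psi(x_1+\tfrac d2-t)\big]dt .
\]
The first term lies between $0$ and $\int_0^\eps P$. So it is enough to show that $0\le R\le(\frac12-\eps)P(\frac12)$. We do this in all cases but one, which we treat directly.

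If $d=1$, rearranging the intervals of integration gives
\[
R=\int_0^{1/2-\eps}\big[\Psi(x_1+t)-\Psi(x_1+t+\eps)\big]dt .
\]
The integrand lies between $0$ and $\Psi(x_1+t)-\Psi(x_1+t+1)=P(x_1+t)\le P(\frac12)$, as required.

If $d\ge2$, then $R\ge0$ by monotonicity. For the upper bound we use a telescoping sum, as in Makai's proof of Mathieu's inequality \cite{Mak}. Let $0\le s\le\frac12$, $c\ge1$ and $A=s^2+y^2$. Then
\[
P(c-s)-P(c+s)=\frac{4scy}{(c^2+A)^2-4s^2c^2}\le\frac{4scy}{(c^2+A)^2-c^2}=\frac{2sy}{c^2-c+A}-\frac{2sy}{c^2+c+A}.
\]
Summing over $c,c+1,\dots$ gives
\begin{equation}\label{eq:tele}
\Psi(c-s)-\Psi(c+s)\le\frac{2sy}{c^2-c+s^2+y^2}.
\end{equation}
If $c+s\ge\frac32$, then $c^2-c+s^2\ge\frac12(c+s-\frac12)^2-\frac14\ge\frac14$. Cutting an interval into pieces of length at most one, each with right endpoint at least $\frac32$, we deduce
\[
\Psi(p)-\Psi(q)\le(q-p)P(\tfrac12)\qquad\text{for }\tfrac12\le p\le q,\quad q\ge\tfrac32 .
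\]
When $d+\ell\ge3$, this applies to the integrand of $R$. It gives $R\le\eps(\frac d2-\eps)P(\frac12)$, and \eqref{eq:range2} finishes this case.

The remaining case is $d=2$, $\ell=0$. By \eqref{eq:tele} with $c=1$ and $s=\frac12-t$, and then by \eqref{eq:range2},
\[
R\le\int_0^\eps(1-2t)P(\tfrac12-t)\,dt\le\eps(1-\eps)P(\tfrac12-\eps)\le\int_0^{1/2-\eps}P .
\]
The first term of $\Theta$ now equals $\int_{1/2-\eps}^{1/2}P$, so again $\Theta\le\int_0^{1/2}P$.
\end{proof}

\end{document}
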